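# Strict Comparative Statics for Optimal Stopping in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the value of waiting changes, must the stopping boundary move? Camboni and Durandard (2024) address this question for a one-dimensional nondegenerate diffusion, under a sign condition on the derivatives of the value function. This paper treats every dimension and allows the diffusion to degenerate arbitrarily. Wherever waiting is myopically costly, the boundary moves strictly, both over time and across ordered problems. For Lipschitz data it moves at a linear rate, which is the optimal order. For nondegenerate diffusions, the sign condition can be replaced by a condition on the primitives at a single point. Counterexamples show that this condition is sharp and that the costliness of waiting cannot be dropped.

---

A weak comparative statics result allows the decision-maker (DM) not to react at all. A prediction such as "later decisions are less accurate" needs the stopping boundary to move. The main theorem of Camboni and Durandard (2024, Theorem 2.1; henceforth CD) gives conditions under which it does. Their proof applies Hopf's lemma along a hypothetical flat piece of the boundary. This requires a nondegenerate diffusion and a continuation region that contains a ball touching the boundary.

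Both requirements can fail once there are several state variables. Beliefs over three hypotheses driven by one signal form a degenerate diffusion, and stopping boundaries in the plane can have corners and cusps. This paper gives an argument that needs neither requirement.

*Stopping and Comparative Statics: General Results*

Call a point *costly* if waiting one more instant there and then stopping is worse, to first order, than stopping at once. I prove three results about costly boundary points, all valid in any dimension.

Theorem 1 extends CD's theorem to degenerate diffusions and makes it quantitative: the boundary moves at a speed bounded away from zero.

Theorem 2 removes their sign condition, which involves the unknown value function. It suffices that the value be weakly monotone in time and that the ratio of the covariance matrix to the cost of waiting move strictly in the same direction at the point in question.

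Theorem 3 compares two problems. If one dominates the other, their boundaries cannot touch, and the distance between them is bounded below in terms of the gap in values. This needs neither ellipticity nor differentiability of the values.

The cleanest conceivable statement would be that a strictly monotone value always produces a strictly monotone boundary. Proposition 1 shows that this is false. It also shows that CD's sign condition does not rescue the statement at points that are not costly, even on the line.

The proofs rest on one estimate. A DM who starts at $y$ copies the stopping rule of a DM who starts at a nearby point $z$. Near the boundary the rule usually stops almost at once, so its expected duration $m$ is tiny. The gain from being in the better problem is still at least a constant times $m$. The loss from starting at the wrong point is at most a constant times $|y-z|\,m$. The factor $m$ cancels, so the geometry of the boundary plays no role.

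*Applications to Specific Models*

**1)** In Wald's problem with any number of hypotheses and signals, a rising cost per unit of precision makes the continuation region shrink at positive speed at every boundary point.

**2)** The exercise boundary of an American basket put with local volatility moves at positive speed everywhere.

*Related literature*

In one dimension, strict monotonicity was studied before CD by Friedman (1975) and De Angelis (2022), among others. De Angelis and Lamberton (2024) study the differentiability of the boundary.

In higher dimensions, the results I know concern uniformly elliptic operators. For the Stefan problem, Caffarelli (1978) showed that the boundary is a Lipschitz graph in the time direction, which is what I call positive speed. Engelstein, Kim and Munoz (2025) obtain a $C^1$ graph for the supercooled problem, where the continuation region expands.

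The closest work is Long (2026). He treats smooth, uniformly parabolic problems with a strictly decreasing value and shows that the boundary leaves singular points at a quantified rate, under a condition weaker than CD's. In that setting Theorem 1 should not be regarded as new. He also gives sufficient conditions when time enters the diffusion through a scalar factor, or when a source term frozen at the point is positive. These are the nearest antecedents of Theorem 2, which covers both directions of monotonicity and assumes only weak monotonicity of the value.

For elliptic obstacle problems, Serfaty and Serra (2018) compute how regular boundary points respond to the data, and Armstrong and Blank (2018) show that singular points move in certain settings. Quah and Strulovici (2013) and CD order stopping times weakly.

Two ideas are borrowed. Comparing derivatives of the value with the expected stopping time comes from De Angelis and Stabile (2019). They prove Lipschitz regularity of boundaries, without ellipticity, for a constant diffusion matrix under structural assumptions. The blow-up argument in Lemma 4 is Caffarelli's (1977, 1998). I know of no earlier strict monotonicity or separation theorem for general degenerate diffusions.

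*Organization of the paper*

Section 1 sets up the model and Section 2 states the results. Section 3 applies them. Section 4 adds time-dependent rewards and controls. Proofs are collected in the Appendix.

## 1 Setting

A DM with horizon $T\in(0,\infty]$ observes a diffusion in an open set $\mathcal X\subset\mathbb R^d$. I treat time as part of the state and write $z=(t,x)\in\mathcal Y=(0,T)\times\mathcal X$. Started from $z$, the state after $s$ units of time is $Z_s=(t+s,X_s)$, where
$$dX_s=\mu(Z_s)\,ds+\sigma(Z_s)\,dW_s,\qquad X_0=x .$$
Here $W$ is a Brownian motion of any finite dimension, and $X$ never leaves $\mathcal X$. The covariance matrix $a=\sigma\sigma^\top$ may be singular.

The DM earns a flow $f$ and discounts at rate $r\ge0$. The functions $\mu,\sigma,r$ are locally Lipschitz and $f$ is continuous. On stopping she receives $g(x)=\max_{j\le n}g^j(x)\ge0$, where each $g^j$ has locally Hölder second derivatives. With $D_s=\exp(-\int_0^s r(Z_q)\,dq)$, her value is
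$$V(z)=\sup_{\tau\le T-t}\mathbb E\Big[\int_0^\tau D_sf(Z_s)\,ds+D_\tau g(X_\tau)\mathbf 1_{\{\tau<\infty\}}\Big].$$
I assume that $\int_0^{T-t}D_sf^+(Z_s)\,ds+\sup_sD_sg(X_s)$ is integrable and that $V$ is continuous.

The option value is $u=V-g$. The continuation and stopping regions are $\mathcal C=\{u>0\}$ and $\mathcal S=\{u=0\}$. I write $\mathcal C(t)$ for the section of $\mathcal C$ at time $t$, and $\partial\mathcal C$ for its boundary in $\mathcal Y$.

A continuous function $\phi$ is a *supersolution* in an open set $O$ for a flow $\psi$ if
$$\phi(z)\ge\mathbb E\Big[D_\theta\phi(Z_\theta)+\int_0^\theta D_s\psi(Z_s)\,ds\Big]$$
for every $z\in O$ and every stopping time $\theta$ up to which $Z$ stays in a fixed compact subset of $O$. A *subsolution* satisfies the reverse inequality.

I use one standard fact (Peskir and Shiryaev 2006, Chapter I). When stopped on leaving a compact set, $D_sV(Z_s)+\int_0^sD_qf(Z_q)\,dq$ is a supermartingale, and it is a martingale until $Z$ enters $\mathcal S$. So, for the flow $f$, $V$ is a supersolution in $\mathcal Y$ and a subsolution in $\mathcal C$.

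Let
$$\mathcal L\phi=\phi_t+\mu\cdot\nabla\phi+\tfrac12\operatorname{tr}(a\nabla^2\phi)-r\phi ,$$
where $\nabla$ acts on $x$. A point is **simple** if exactly one alternative is best there. Near a simple point $g$ is twice differentiable, and the myopic gain from waiting is
$$H=f+\mathcal Lg .$$
A simple point is **costly** if $H<0$ there. By Itô's formula, near a simple point $u$ is a supersolution for the flow $H$, and a subsolution in $\mathcal C$.

**Example 1 (Information acquisition).** An unknown vector $\xi$ takes one of the distinct values $\xi_1,\dots,\xi_n$. The DM observes a Brownian signal with drift $i(t)\xi$ and pays a flow cost $k(t)>0$. She discounts at a constant rate $r\ge0$, has no deadline, and earns $1$ for naming $\xi$ correctly. Her posterior lives in the open simplex and solves
$$d\pi_j=i(t)\,\pi_j\Big(\xi_j-\sum_l\pi_l\xi_l\Big)\cdot dW .$$
Here $g^j=\pi_j$, and $H=-k(t)-r\pi_j<0$ where $j$ is best. The diffusion is degenerate everywhere if the signal has fewer than $n-1$ dimensions.

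## 2 Analysis and results

I begin by recording which boundary points can fail to be costly.

**Lemma 1.** *Let $z\in\mathcal S$. If $z$ is simple, then $H(z)\le0$. If alternatives $j$ and $l$ are both best at $z$, then $\sigma^\top\nabla(g^j-g^l)=0$ at $z$.*

The only exceptions are therefore zeros of $H$ and ties that the noise does not break to first order. In Example 1, a tie has $\sigma^\top\nabla(\pi_j-\pi_l)=i\pi_j(\xi_j-\xi_l)\ne0$, so every boundary point is costly.

### 2.1 Monotone Environments

In this subsection $\mu,\sigma,r,f$ are twice continuously differentiable, as in CD.

**Definition 1.** Let $z_0=(t_0,x_0)\in\partial\mathcal C$. The region $\mathcal C$ **shrinks strictly** at $z_0$ if $(t,x_0)\in\mathcal C$ for all $t<t_0$ close to $t_0$. It **shrinks at positive speed** at $z_0$ if there is $c>0$ such that, for all $(t,x)$ and $(t',x')$ near $z_0$,
$$(t,x)\in\overline{\mathcal C},\quad t'<t,\quad |x'-x|\le c\,|t-t'|\quad\Longrightarrow\quad(t',x')\in\mathcal C .$$
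**Expansion** is defined by reversing the order of the times.

If $V$ is nonincreasing in $t$ and $\mathcal C$ shrinks strictly at every boundary point, then $\overline{\mathcal C(t)}\cap\mathcal X\subset\mathcal C(t')$ for all $t'<t$. This is CD's strict set order. For a boundary curve $b$ on the line, positive speed means $|b(t)-b(t')|\ge c|t-t'|$ locally.

Say that $V$ is *regular* at $z_0$ if, near $z_0$, $V$ is Lipschitz and both $V$ and $V_t$ are $C^{1,2}$ in $\mathcal C$. Regularity is automatic at simple points where $a$ is positive definite (Lemma 3). Define in $\mathcal C$
$$\Gamma=\tfrac12\operatorname{tr}(a_t\nabla^2V)+\mu_t\cdot\nabla V-r_tV+f_t .$$
CD assume $V_t<0$ and $\Gamma\le0$ on $\mathcal C$, or the reverse inequalities. (Their displayed condition has $\sigma_t$ where their proof, like the formula above, has $\sigma\sigma_t$.)

**Theorem 1.** *Let $z_0\in\partial\mathcal C$ be costly, let $V$ be regular at $z_0$, and let $K\ge0$.*

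1. *If $V_t<0$ and $\Gamma\le K|V_t|$ in $\mathcal C$ near $z_0$, then $\mathcal C$ shrinks strictly at $z_0$.*
2. *If $V_t>0$ and $\Gamma\ge-K|V_t|$ in $\mathcal C$ near $z_0$, then $\mathcal C$ expands strictly at $z_0$.*

*If $H$ is Lipschitz near $z_0$, for instance if the $g^j$ are $C^3$, the motion is at positive speed.*

Signing $\Gamma$ requires information about $\nabla V$ and $\nabla^2V$, which CD obtain from monotonicity and convexity of the payoffs. The next result avoids this. Near a costly point, let
$$\Sigma=a/|H|$$
be the covariance that the DM buys with one unit of waiting cost.

**Theorem 2.** *Let $z_0\in\partial\mathcal C$ be costly.*

1. *If $V$ is nonincreasing in $t$ near $z_0$ and $\Sigma_t(z_0)$ is negative definite, then $\mathcal C$ shrinks strictly at $z_0$.*
2. *If $V$ is nondecreasing in $t$ near $z_0$ and $\Sigma_t(z_0)$ is positive definite, then $\mathcal C$ expands strictly at $z_0$.*

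*If $H$ is Lipschitz near $z_0$, the motion is at positive speed.*

The hypothesis forces $a(z_0)$ to be positive definite, so regularity need not be assumed. For intuition, consider a boundary stalled at $0$ on the line. Smooth fit gives $u\approx x^2/\Sigma$ next to it. If $\Sigma$ falls over time, then $u$ rises, which is incompatible with a falling value.

The next result shows that the hypotheses are needed.

**Proposition 1.** *Let $\mathcal X=\mathbb R^d$, $T=\infty$, $r=1$, $\mu=0$ and $g=0$.*

*(a) Let $\sigma(t)$ and $h(t)>0$ be smooth and bounded, with bounded derivatives. Suppose that, for a unit vector $e$, the functions $e\cdot ae$ and $h$ are bounded away from zero and their ratio $(e\cdot ae)/h$ is nondecreasing. Then there is $f\in C^2$ such that $H=-h$ on $\{x\cdot e=0\}$, $V_t<0$ on $\mathcal C$, and $\mathcal C(t)=\{x\cdot e>0\}$ for every $t$.*

*(b) Let $\sigma$ be the identity and $d\in\{1,2\}$. There is $f\in C^2$ such that $V_t<0$ and $\Gamma\le0$ on $\mathcal C$, yet $0\in\partial\mathcal C(t)$ for every $t$. For $d=2$, $f$ can be taken polynomial in $x$.*

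By (a), the boundary can stall as soon as $\Sigma$ is nondecreasing in one direction. In particular, "definite" cannot be weakened to "semidefinite" in Theorem 2.

By (b), costliness cannot be dropped from Theorem 1. Adding $1$ to $f$ and taking $g^1=1$, $g^2=0$ places the one-dimensional example within CD's assumptions, so their theorem needs a proviso. Their proof treats boundary points that are endpoints of intervals of $\mathcal C(t)$. This covers all boundary points under their single-crossing condition, and at such points their argument does not require $H<0$.

### 2.2 Monotone Comparative Statics

I return to the assumptions of Section 1 and consider two problems, indexed by $1$ and $2$, with the same $g$ and $T$.

**Definition 2.** Problem 2 **dominates** problem 1 near $z_0$ through $j\in\{1,2\}$ if, for the primitives $(\mu_j,\sigma_j,r_j,f_j)$ and in a neighborhood of $z_0$, $V_2$ is a supersolution and $V_1$ is a subsolution in $\mathcal C_1$.

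For either $j$, one of the two requirements holds automatically. Dominance holds through $j=1$ if the dynamics coincide, $f_2\ge f_1$ and $r_2\le r_1$; see the proof of Corollary 1.

If both diffusions are nondegenerate at a simple point $z_0$, the Itô–Krylov formula gives another criterion. Dominance holds through $j=3-l$ whenever
$$(\mathcal L_2-\mathcal L_1)V_l+f_2-f_1\ge0\quad\text{a.e. near }z_0 .$$
This includes a higher covariance when either value is convex, and a higher drift when either value is increasing. These are the cases of CD's Theorem 2.6.

Fix $\rho\le1/4$. Let $B\subset\mathcal Y$ be the closed ball of radius $2\rho$ about $z_0$, and let $B'$ be the open ball of radius $\rho$. A *modulus* for some functions on $B$ is a continuous, concave, nondecreasing $\kappa$ such that $\kappa(0)=0$, $\kappa(s)\ge s$ on $[0,1]$, and $|\phi(z)-\phi(z')|\le\kappa(|z-z'|)$ for each of the functions $\phi$. Finitely many continuous functions always have a modulus. Lipschitz functions have a linear one.

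**Theorem 3.** *Suppose that problem 2 dominates problem 1 near $z_0\in\partial\mathcal C_1$ through $j$, that $z_0$ is costly in problem $j$, and that $V_2>V_1$ in $\mathcal C_1$ near $z_0$. Then $z_0\in\mathcal C_2$.*

*More precisely, let $\rho$ be small and let $\kappa$ be a modulus for $u_2$ and $H_j$ on $B$. There are $c,\eta>0$ such that*
$$\kappa(|y-z|)\ \ge\ c\,\omega\qquad\text{for all }z\in\overline{\mathcal C_1}\cap B',\ y\in\mathcal S_2\cap B',$$
*where $\omega>0$ is the minimum of $V_2-V_1$ on $B\cap\{u_1\ge\eta\}$. The constants depend only on $\rho$, on the bounds and Lipschitz constants of $\mu_j,\sigma_j,r_j$ on $B$, and on $\sup_B(u_1+u_2+|H_j|+1/|H_j|)$.*

For Lipschitz data, the two boundaries are thus at least a constant times $\omega$ apart. The primitives may coincide near $z_0$: a subsidy paid only in remote states moves the boundary at $z_0$, provided it raises the value in $\mathcal C_1$ near $z_0$.

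When the primitives differ strictly near the point, costliness is not needed.

**Corollary 1.** *Suppose the problems differ only in that $f_2\ge f_1$ and $r_2\le r_1$. If, on a neighborhood of $B$, all points are simple and $H_2-H_1\ge\varepsilon>0$, then the inequality of Theorem 3 holds with $j=1$ and with $\varepsilon$ in place of $\omega$.*

*In particular, suppose every point of $\partial\mathcal C_1$ is simple and satisfies $H_2>H_1$. Then, from any start in $\mathcal C_1$, the entry times into $\mathcal S_1$ and $\mathcal S_2$ satisfy $\tau_1<\tau_2$ almost surely on $\{\tau_1<T-t\}$.*

Comparing a problem with its own shift in time gives a version of Theorem 1 that asks for no derivatives of $V$.

**Corollary 2.** *Let $T=\infty$, let $\mu,\sigma$ be independent of time, and let $f,r$ be $C^1$ with $f_t\le0\le r_t$. Then $\mathcal C$ shrinks strictly at every simple boundary point where $H_t<0$. It does so at positive speed if $V$ and $H$ are Lipschitz near that point. With all these inequalities reversed, $\mathcal C$ expands in the same sense.*

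The linear rate is optimal. If $X$ is a Brownian motion on the line, $r=1$, $g=0$ and $f=x-t$, then $V$ is a function of $x-t$ and the boundary is a straight line.

## 3 Applications and Examples

### 3.1 Learning among Many Alternatives

In Example 1, suppose that $i$ and $k$ are $C^1$, bounded, and bounded away from zero, with bounded derivatives.

**Proposition 2.** *If $(k/i^2)'>0$ and $(r/i^2)'\ge0$, then $\mathcal C$ shrinks at positive speed at every boundary point. If both inequalities are reversed, it expands at positive speed at every boundary point.*

This holds for any number of hypotheses and any signal dimension. In the first case, a belief at which the DM is just willing to decide today would have led her to keep sampling at every earlier date. Without discounting, only the cost per unit of precision matters, so $k$ and $i$ need not be monotone separately.

### 3.2 American Options on Several Assets

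**Proposition 3.** *Let $T<\infty$ and let $V$ be continuous up to $T$. Suppose $\mu,\sigma,r,f$ are $C^2$ and independent of time, $a$ is positive definite, and the $g^j$ are $C^3$. Then $\mathcal C$ shrinks at positive speed at every costly boundary point.*

Consider a basket put, $g=\max\{P-\sum_jx_j,0\}$ with strike $P>0$. The assets pay no dividends, earn the rate $r>0$, and have a smooth, bounded, uniformly nondegenerate local volatility matrix. Where $g=0$ we have $V>0$, since the put may still end in the money. Every boundary point is therefore in the money, and there $H=-rP<0$. So the entire exercise boundary moves at positive speed, whatever its shape.

## 4 Extensions

### 4.1 Time-dependent stopping reward

The proofs of Theorems 1–3 involve the payoffs only through $u$ and $H=f+\mathcal Lg$. They remain valid when the $g^j$ are $C^4$ functions of $(t,x)$, after two substitutions. Monotonicity of $V$ becomes monotonicity of $u$, and $(V_t,\Gamma)$ becomes $(u_t,\Gamma+\mathcal Lg_t)$.

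### 4.2 Optimal stopping of a controlled diffusion

Let $\mu,\sigma,r,f$ also depend continuously on a progressively measurable control $A$ with values in a compact set. Let $\mu,\sigma,r$ be locally Lipschitz in $z$, uniformly in the control.

I assume that $V$ is continuous and obeys the dynamic programming principle (see Krylov 1980, Chapter 3, for sufficient conditions). That is, for every family of stopping times $\theta^A$ that keep the state in a fixed compact set,
$$V(z)=\sup_{A,\tau}\mathbb E\Big[\int_0^{\tau\wedge\theta^A}\!D_sf\,ds+D_\tau g(X_\tau)\mathbf 1_{\{\tau<\theta^A\}}+D_{\theta^A}V(Z_{\theta^A})\mathbf 1_{\{\tau\ge\theta^A\}}\Big].$$
A simple point is now costly if $H<0$ there for every value of the control.

**Theorem 3′.** *Let two controlled problems differ only in that $f_2\ge f_1$. If $z_0\in\partial\mathcal C_1$ is costly in problem 1 and $V_2>V_1$ in $\mathcal C_1$ near $z_0$, then the conclusions of Theorem 3 hold with $j=1$. Corollary 2 also holds for controlled problems with $r_t=0$, if its hypotheses hold uniformly in the control.*

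No optimal control needs to exist, whereas CD's controlled theorem assumes an optimal feedback with Lipschitz volatility.

## A Appendix: Main results

The letters $c$ and $C$ denote positive constants that may change from line to line.

### A.1 Toolbox

**Proof of Lemma 1.** If $z$ is simple and $H(z)>0$, then waiting until $Z$ leaves a small ball beats stopping, by Itô's formula.

Now let $j$ and $l$ both be best at $z$, and put $\phi=g^j-g^l$. Then $g\ge\frac12(g^j+g^l)+\frac12|\phi|$, with equality at $x$. Let $\theta$ be the minimum of $s$ and the exit time from a fixed small ball. As $s\to0$, Itô's formula gives
$$\phi(X_\theta)=(\sigma^\top\nabla\phi)(z)\cdot W_s+o(\sqrt s)\quad\text{in }L^2 .$$
The flow, the discounting and the term $\frac12(g^j+g^l)$ change the expected payoff by $O(s)$. So if $\sigma^\top\nabla\phi\neq0$ at $z$, stopping at $\theta$ gains at least $c\sqrt s-o(\sqrt s)$, and $z\in\mathcal C$. ∎

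The next lemma is the estimate described in the introduction. In it, $u$, $v$ and $H$ are arbitrary functions with the stated properties.

**Lemma 2.** *Let $u\ge0$, $v\ge0$ and $H$ be continuous on an open set $N$ with $B\subset N\subset\mathcal Y$. Suppose $u$ is a subsolution in $N\cap\{u>0\}$ for the flow $H$, and $v$ is a supersolution in $N$ for the flow $H+\varepsilon$, where $\varepsilon\ge0$. Let $\kappa$ be a modulus for $v$ and $H$ on $B$.*

*Take $y,z\in B'$ with $u(z)>0$. Let $Z$ start from $z$ and $Z'$ from $y$, driven by the same Brownian motion, with discount factors $D$ and $D'$. Put*
$$\theta=\inf\{s:\ u(Z_s)=0\ \text{ or }\ |Z_s-z|=\rho\ \text{ or }\ |Z'_s-y|=\rho\},$$
*$F=\{u(Z_\theta)>0\}$ and $m=\mathbb E\theta>0$. Then:*

*(i) $v(y)\ge u(z)+\mathbb E[D_\theta(v-u)(Z_\theta)\mathbf 1_F]+\big(c\varepsilon-C\kappa(|y-z|)\big)m$.*

*(ii) If $H\le-\lambda<0$ on $B$, there is $\eta>0$ with $\mathbb P(F\cap\{u(Z_\theta)\ge\eta\})\ge cm$.*

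*(iii) If $H\le-\lambda<0$ on $B$, then $\max_{|z'-z|\le\delta}u(z')\ge c\delta^2$ for all $\delta\le\rho$.*

*The constants depend only on $\rho$, on the bounds and Lipschitz constants of $\mu,\sigma,r$ on $B$, on the bounds of $u,v,H$ on $B$, and, in (ii) and (iii), on $\lambda$.*

**Proof.** Time is a coordinate of $Z$, so $\theta\le\rho\le1$. Up to $\theta$, both processes stay in $B$ and both discount factors lie in $[c,1]$.

*Step 1: the two payoffs.* Let
$$\theta_n=\theta\wedge\inf\{s:u(Z_s)\le1/n\},$$
so that $\theta_n\uparrow\theta$. Apply the subsolution property at $\theta_n$ and let $n\to\infty$:
$$u(z)\le\mathbb E\Big[D_\theta u(Z_\theta)\mathbf 1_F+\int_0^\theta D_sH(Z_s)\,ds\Big].\tag{1}$$
Since $v\ge0$, the supersolution property gives
$$v(y)\ge\mathbb E\Big[D'_\theta v(Z'_\theta)\mathbf 1_F+\int_0^\theta D'_sH(Z'_s)\,ds\Big]+c\varepsilon m.\tag{2}$$

*Step 2: the event $F$ is rare.* By the Itô isometry and $\theta^2\le\theta$, both $\mathbb E|Z_\theta-z|^2$ and $\mathbb E|Z'_\theta-y|^2$ are at most $Cm$. On $F$, one of these two displacements equals $\rho$. Hence
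$$\mathbb P(F)\le C_0\,m/\rho^2,\tag{3}$$
where $C_0$ depends only on the bounds of $\mu$ and $\sigma$.

*Step 3: the two paths rarely drift apart.* If $y=z$, (i) follows from (1) and (2). So let $\delta=|y-z|>0$, and put
$$R_s=Z'_s-Z_s-(y-z),\qquad\psi(s)=\mathbb E\sup_{q\le s\wedge\theta}|R_q|^2 .$$
For $s\le1$, Doob's inequality and the Lipschitz bounds give
$$\psi(s)\le C\,\mathbb E\int_0^{s\wedge\theta}|Z'_q-Z_q|^2dq\le C\delta^2m+C\int_0^s\psi(q)\,dq .$$
By Gronwall's lemma, $\Delta=\sup_{s\le\theta}|R_s|$ satisfies
$$\mathbb E\Delta^2\le C\delta^2m.\tag{4}$$

*Step 4: proof of (i).* Let $\delta^*=\sup_{s\le\theta}|Z'_s-Z_s|$. Then $\delta^*\le1$ and $\delta^*\le\delta+\Delta$. Concavity gives $\kappa(\delta^*)\le\kappa(\delta)(1+\Delta/\delta)$. Moreover $|D'_s-D_s|\le C\delta^*\le C\kappa(\delta^*)$ for $s\le\theta$.

Replacing $(D',Z')$ by $(D,Z)$ in (2) therefore changes the right side by at most
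$$C\kappa(\delta)\,\mathbb E\big[(1+\Delta/\delta)(\mathbf 1_F+\theta)\big].$$
By (3), the first two moments of $\mathbf 1_F+\theta$ are at most $Cm$. By (4) and the Cauchy–Schwarz inequality, the change is at most $C\kappa(\delta)m$. Subtracting (1) proves (i).

*Step 5: proof of (ii) and (iii).* If $H\le-\lambda$, then (1) and $u(z)>0$ give
$$\mathbb E[u(Z_\theta)\mathbf 1_F]\ge\lambda'm,\qquad\lambda'=\lambda e^{-\max_Br}.\tag{5}$$
The left side is at most
$$\eta\,\mathbb P(F)+(\max_Bu)\,\mathbb P(F\cap\{u(Z_\theta)\ge\eta\}).$$
With $\eta=\lambda'\rho^2/(2C_0)$, (3) gives (ii).

For (iii), take $y=z$ and use the radius $\delta$ instead of $\rho$ in the definition of $\theta$. Then (3) and (5) give $\lambda'm\le C_0m\,\delta^{-2}\max_{|z'-z|\le\delta}u(z')$. ∎

The remaining two lemmas concern nondegenerate diffusions, under the smoothness assumptions of Section 2.1. They use interior Schauder and $W^{1,2,p}$ estimates, the strong minimum principle, and the following classical facts for uniformly elliptic $a$.

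- **(E1)** On a cylinder, the value of a stopping problem with Lipschitz coefficients, continuous flow $H$, zero stopping reward and continuous nonnegative exit reward lies in $W^{1,2,p}_{loc}$ for all $p<\infty$. It satisfies $\mathcal Lu+H\le0$ a.e., with equality on $\{u>0\}$ (Bensoussan and Lions 1982, Chapter 3).
- **(E2)** If $q\in W^{1,2,d+1}(Q)$ and $\mathcal Lq\ge-G$ a.e. on $\{q>0\}$, then $\sup_{Q'}q\le C(\|q\|_{L^{d+1}(Q)}+\|G\|_{L^{d+1}(Q)})$ for $Q'\Subset Q$. This is the local maximum principle (Lieberman 1996, Chapter VII), applied to smooth convex approximations of $q^+$.
- **(E3)** If $\phi\ge0$ lies in $W^{2,d}(B_{2s}(x))$ and $|\operatorname{tr}(a\nabla^2\phi)|\le M$, then $\sup_{B_s(x)}\phi\le C(\phi(x)+Ms^2)$ (Gilbarg and Trudinger 2001, Theorems 9.20 and 9.22).

**Lemma 3.** *If $z_0$ is simple and $a(z_0)$ is positive definite, then $V$ is regular at $z_0$ and $\nabla u$ is continuous near $z_0$.*

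**Proof.** By dynamic programming, (E1) applies to $u$ on a small cylinder about $z_0$. Taking $p$ large shows that $\nabla u$ is continuous. In $\mathcal C$, Schauder estimates for $\mathcal LV+f=0$ and for its difference quotients in $t$ give $V,V_t\in C^{1,2}$.

It remains to bound $u_t$. Let a superscript $\delta$ denote a small shift in time, of either sign, and put $q=(u^\delta-u)/|\delta|$. On $\{q>0\}$ we have $u^\delta>0$, so $\mathcal L^\delta u^\delta=-H^\delta$ there. Also $\mathcal Lu\le-H$, and $H$ is Lipschitz in $t$. Hence, a.e. on $\{q>0\}$,
$$\mathcal Lq\ge\frac{(\mathcal L-\mathcal L^\delta)u^\delta+H-H^\delta}{|\delta|}\ge-C\big(1+|\nabla^2u^\delta|\big).$$
Both $q$ and the right side are bounded in $L^{d+1}$, uniformly in $\delta$. By (E2), $q\le C$ on a smaller cylinder. Using both signs of $\delta$ shows that $u$ is Lipschitz in $t$. ∎

**Lemma 4.** *Let $z_0\in\partial\mathcal C$ be costly, with $a(z_0)$ positive definite. Then*
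$$\ell:=\liminf_{\mathcal C\ni z\to z_0}\ \min_{|e|=1}\partial_{ee}u(z)\ \ge\ 0 .$$

**Proof.** Put $h=-H$. Near $z_0$ we have $\mathcal Lu=h\mathbf 1_{\{u>0\}}$ a.e., and $u_t$ and $\nabla u$ are bounded. So $\operatorname{tr}(a\nabla^2u)$ is bounded. By continuity, the bound in (E3) holds on every time slice.

Write $Q_s(z)=(t-s^2,t+s^2)\times B_s(x)$. For $z\in\mathcal C$, let $s(z)$ be the largest $s$ with $Q_s(z)\subset\mathcal C$. Then $s(z)\to0$ as $z\to z_0$, and the closure of $Q_{s(z)}(z)$ contains a zero of $u$. Applying (E3) at that zero and using the bound on $u_t$ gives
$$u\le CR^2s(z)^2\quad\text{on }Q_{Rs(z)}(z),\tag{6}$$
for $R\ge1$ with $Rs(z)$ small. Schauder estimates in $Q_{s(z)}(z)$ then give $|\nabla^2u(z)|\le C$. So $\ell$ is finite.

Suppose $\ell<0$. Choose $z_n=(t_n,x_n)\to z_0$ in $\mathcal C$ and unit vectors $e_n\to e$ with $\partial_{e_ne_n}u(z_n)\to\ell$. With $s_n=s(z_n)$, set
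$$U_n(t,x)=s_n^{-2}\,u(t_n+s_n^2t,\ x_n+s_nx).$$
By (6) and $W^{1,2,p}$ estimates, a subsequence converges locally uniformly, together with its spatial gradient, to a function $U\ge0$ on $\mathbb R^{1+d}$. In particular, $U$ is $C^1$ in $x$.

Let $\Omega=Q_1(0)\cup\{U>0\}$. On each compact subset of $\Omega$, $U_n>0$ for large $n$, so Schauder estimates give convergence of the Hessians. Thus, in $\Omega$,
$$U_t+\tfrac12\operatorname{tr}\big(a(z_0)\nabla^2U\big)=h(z_0).$$
The function $\partial_{ee}U$ solves the homogeneous equation in $\Omega$. It is at least $\ell$ there and equals $\ell$ at the origin.

Let $I$ be the component of $\{s:(0,se)\in\Omega\}$ that contains $0$. By the strong minimum principle, $\partial_{ee}U(0,se)=\ell$ on all of $I$. Since $U\ge0$ and $\ell<0$, the interval $I$ is bounded. At an endpoint $s^*$, the nonnegative $C^1$ function $s\mapsto U(0,se)$ vanishes, and hence so does its derivative. Therefore $U(0,se)=\ell(s-s^*)^2/2<0$ on $I$, a contradiction. ∎

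### A.2 Proofs for Section 2.1

Both theorems follow from the next lemma.

**Lemma 5.** *Let $z_0\in\partial\mathcal C$ be costly, and let $V$ be regular at $z_0$ and nonincreasing (nondecreasing) in $t$ near $z_0$. Suppose that $w=|u_t|$ satisfies*
$$\mathcal Lw\le Kw-\beta\quad\text{in }\mathcal C\text{ near }z_0,$$
*where $K\ge0$ and either $\beta>0$, or $\beta=0$ and $w>0$. Then $\mathcal C$ shrinks (expands) strictly at $z_0$. It does so at positive speed if $H$ is Lipschitz near $z_0$.*

**Proof.** Choose $\rho$ so small that the hypotheses hold, and $H\le-\lambda<0$, on a neighborhood of $B$. Apply Lemma 2 with $v=u$, $\varepsilon=0$ and $\kappa(s)=Cs^\alpha$, where $\alpha\in(0,1]$ is a Hölder exponent of $H$.

Apply Itô's formula to $e^{-Ks}D_sw(Z_s)$ up to the times $\theta_n$ of Step 1. On $F$ we have $\theta_n=\theta$ for large $n$. As $w\ge0$, Fatou's lemma gives
$$w(z)\ge c\big(\mathbb E[w(Z_\theta)\mathbf 1_F]+\beta m\big).$$
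If $\beta>0$, this yields $w(z)\ge cm$. If $\beta=0$, then $w$ has a positive minimum on the compact set $B\cap\{u\ge\eta\}$, and Lemma 2(ii) again yields $w(z)\ge cm$. Lemma 2(i) now gives
$$u(y)\ge u(z)-C_1|y-z|^\alpha\,w(z)\qquad\text{for all }z\in\mathcal C\cap B',\ y\in B'.\tag{7}$$
I treat the nonincreasing case, where $w=-u_t$. The rest of the argument uses only (7) and Lemma 2(iii), so the other case follows by reversing the order of the times.

*Positive speed.* If $H$ is Lipschitz, take $\alpha=1$. Letting $y\to z$ in (7) gives $|\nabla u|\le-C_1u_t$ in $\mathcal C\cap B'$. So $u$ is nondecreasing, while positive, along every segment in $B'$ with direction $(-1,\zeta)$ and $|\zeta|\le1/C_1$. Such a segment that starts in $\mathcal C$ therefore stays in $\mathcal C$. Approximating points of $\overline{\mathcal C}$ by points of $\mathcal C$ gives Definition 1 with $c=1/(2C_1)$.

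*Strictness for any $\alpha$.* Suppose $u(t_1,x_0)=0$ for some $t_1\in(t_0-\rho/2,t_0)$. By monotonicity, $u$ vanishes on the segment $J=[t_1,t_0]\times\{x_0\}$.

Let $\delta$ be small. Lemma 2(iii) extends to $z_0$ by continuity, so there is $(t^*,x^*)$ within $\delta$ of $z_0$ with $u(t^*,x^*)\ge c\delta^2$. Each point $(t,x^*)$ with $t_1\le t\le t^*$ lies in $\mathcal C$ and is within $2\delta$ of $J$. Taking $y\in J$ in (7) gives $u\le C\delta^\alpha(-u_t)$ at these points. Integrating,
$$u(t_1,x^*)\ge c\delta^2\exp\Big(\frac{t_0-t_1-\delta}{C\delta^\alpha}\Big).$$
The right side tends to infinity as $\delta\to0$, while $u$ is bounded on $B$. This is a contradiction. ∎

**Proof of Theorem 1.** Differentiating $\mathcal LV+f=0$ in $\mathcal C$ gives $\mathcal LV_t=-\Gamma$. So $w=|V_t|>0$ satisfies $\mathcal Lw\le Kw$ in both cases. Since $u$ is continuous and vanishes off $\mathcal C$, the sign of $V_t$ in $\mathcal C$ makes $V$ monotone in $t$ near $z_0$. Apply Lemma 5 with $\beta=0$. ∎

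**Proof of Theorem 2.** If $a(z_0)e=0$ for some $e\ne0$, then $t\mapsto e\cdot\Sigma(t,x_0)e\ge0$ has a minimum at $t_0$. Its derivative then vanishes, contrary to the hypothesis. So $a(z_0)$ is positive definite, and Lemmas 3 and 4 apply. In particular, $u$ and $\nabla u$ tend to $0$ at $z_0$.

Put $h=-H$. In $\mathcal C$ near $z_0$,
$$\frac{u_t}{h}+\frac\mu h\cdot\nabla u+\tfrac12\operatorname{tr}(\Sigma\nabla^2u)-\frac rh\,u=1.\tag{8}$$
Let $(w,P)=(-u_t,-\Sigma_t)$ in case 1 and $(w,P)=(u_t,\Sigma_t)$ in case 2. Differentiating (8) in $t$ gives
$$h^{-1}\mathcal Lw=-\tfrac12\operatorname{tr}(P\nabla^2u)+O(w+|\nabla u|+u).$$
Choose $\gamma>0$ such that $P-\gamma\Sigma$ is positive semidefinite near $z_0$. By Lemma 4 and then (8), as $z\to z_0$ in $\mathcal C$,
$$\tfrac12\operatorname{tr}(P\nabla^2u)\ \ge\ \tfrac\gamma2\operatorname{tr}(\Sigma\nabla^2u)-o(1)\ \ge\ \gamma-Cw-o(1).$$
Hence $\mathcal Lw\le Kw-\beta$ in $\mathcal C$ near $z_0$, for some $K,\beta>0$. Apply Lemma 5. ∎

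**Proof of Proposition 1.** (a) Write $p=x\cdot e$, $a_e=e\cdot ae$ and $k=h/a_e$, so that $k'\le0$. Let $\Phi=k(t)p^2+e^{-t}p^4$ and
$$f=-\mathcal L\Phi-M(p^-)^4=-h+(k-k'-6a_ee^{-t})\,p^2+2e^{-t}p^4-M(p^-)^4 .$$
This function is $C^2$. For $M$ large it is negative whenever $p\le0$.

The function $\Psi=\Phi\mathbf 1_{\{p>0\}}\ge0$ is $C^1$, with locally bounded second derivative in $p$ and polynomial growth. It satisfies $\mathcal L\Psi+f=0$ for $p>0$ and $\mathcal L\Psi+f<0$ for $p<0$. By Itô's formula, no stopping time earns more than $\Psi$, and stopping on reaching $\{p\le0\}$ earns $\Psi$. So $V=\Psi$, and $V_t=k'p^2-e^{-t}p^4<0$ on $\mathcal C=\{p>0\}$.

(b) Take
$$U(x)=x^{10}\big(2+\sin(1/x)\big)\quad(d=1),\qquad U(x)=(x_1^2-4x_2^2)^2\quad(d=2),$$
with $U(0)=0$, and let $f=e^{-t}U-\frac12\operatorname{tr}\nabla^2U$. Then $U$ is $C^4$, $f$ is $C^2$, and both have polynomial growth. Since $U\ge0$ and $\mathcal LU+f=-(1-e^{-t})U\le0$, Itô's formula gives $V\le U$. So $V(t,0)=0$ for all $t$.

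For $d=1$ we have $U''=-x^6\sin(1/x)+O(|x|^7)$ near $0$. For $d=2$ we have $\operatorname{tr}\nabla^2U=-4x_1^2+176x_2^2$. In both cases $f(t,\cdot)>0$ along a sequence tending to $0$. By Lemma 1 these points lie in $\mathcal C(t)$, so $0\in\partial\mathcal C(t)$.

Finally, $\Gamma=f_t=-e^{-t}U\le0$, and $V$ is nonincreasing in $t$ because $f$ is. The function $w=-V_t\ge0$ solves $\mathcal Lw=-e^{-t}U\le0$ in $\mathcal C$. If it vanished at a point of $\mathcal C$, the strong minimum principle would make it vanish on an open set. Then $U$ would vanish on an open set, which is false. So $V_t<0$ on $\mathcal C$. ∎

### A.3 Proofs for Section 2.2

**Proof of Theorem 3.** Choose $\rho$ so small that the hypotheses hold, and $H_j\le-\lambda<0$, on a neighborhood of $B$. By dominance and Itô's formula for $g$, Lemma 2 applies with the dynamics of problem $j$ and with $(u,v,H,\varepsilon)=(u_1,u_2,H_j,0)$.

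Let $z\in\mathcal C_1\cap B'$ and $y\in B'$. On $F$ we have $(u_2-u_1)(Z_\theta)>0$. By Lemma 2(ii), this difference is at least $\omega$ with probability at least $cm$. So Lemma 2(i) gives
$$u_2(y)\ge u_1(z)+\big(c\omega-C\kappa(|y-z|)\big)m .$$
If $y\in\mathcal S_2$, the left side is zero, which forces $\kappa(|y-z|)>c\omega/C$. Passing to limits in $z$ proves the stated inequality. That inequality rules out $y=z=z_0$, so $z_0\in\mathcal C_2$. ∎

**Proof of Corollary 1.** Let $D^{(1)}$ and $D^{(2)}$ be the two discount factors. Let $M_s=D^{(2)}_sV_2(Z_s)+\int_0^sD^{(2)}_qf_2(Z_q)\,dq$, stopped on leaving a compact set. Up to that time, integration by parts gives
$$D^{(1)}_sV_2(Z_s)+\int_0^sD^{(1)}_q\big[f_2+(r_1-r_2)V_2\big](Z_q)\,dq=V_2(z)+\int_0^s\frac{D^{(1)}_q}{D^{(2)}_q}\,dM_q .$$
The right side is a supermartingale. Since $V_2\ge g\ge0$, the bracket is at least $f_1$ everywhere. At simple points it is at least $f_1+H_2-H_1$.

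The first bound shows that $V_2$ is a supersolution for problem 1. Exhausting $\mathcal Y$ by compact sets and using Fatou's lemma then gives $V_2\ge V_1$. The second bound shows that, near $B$, $u_2$ is a supersolution for the flow $H_1+\varepsilon$ with discount rate $r_1$. Lemma 2(i) therefore gives
$$u_2(y)\ge u_1(z)+\big(c\varepsilon-C\kappa(|y-z|)\big)m ,$$
and the inequality follows as in Theorem 3.

Under the last hypothesis of the corollary, it follows that $\overline{\mathcal C_1}\cap\mathcal Y\subset\mathcal C_2$. On $\{\tau_1<T-t\}$ the path therefore lies in the open set $\mathcal C_2$ throughout $[0,\tau_1]$, so $\tau_2>\tau_1$. ∎

**Proof of Corollary 2.** Let $z_0$ be a simple boundary point with $H_t(z_0)<0$. Let problem 2 be the given problem, and let problem 1 have its primitives shifted forward by a small $\delta>0$. Then $u_1(t,x)=u(t+\delta,x)$, and $H_2-H_1\ge c\delta$ on a neighborhood of a fixed small ball $B$ about $z_0$. The constants in Corollary 1, and the modulus $\kappa$, can be chosen independently of $\delta$.

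If $(t,x)\in\overline{\mathcal C}$ is near $z_0$, then $(t-\delta,x)\in\overline{\mathcal C_1}$. So $(t-\delta,x')\in\mathcal C$ whenever $\kappa(|x'-x|)<c\delta$. Taking $x'=x$ gives strict shrinking, and a linear $\kappa$ gives positive speed. For expansion, exchange the roles of the two problems. ∎

### A.4 Proofs for Section 3

**Proof of Proposition 2.** Measure time by $\int_0^ti(s)^2ds$. This change of clock is $C^1$ and bi-Lipschitz, so it preserves Definition 1. In the new clock the dynamics are stationary, the cost is $\tilde k=k/i^2$, and the discount rate is $\tilde r=r/i^2$. Every boundary point is simple by Lemma 1, and there $H=-\tilde k-\tilde r\pi_j$. By Corollary 2, it remains to check that $V$ is locally Lipschitz.

The payoff of each decision rule is linear in the prior. So $V(t,\cdot)$ is convex with values in $[0,1]$, and hence locally Lipschitz, uniformly in $t$.

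Now compare two starting times $\delta$ apart. Label them so that $\tilde k_1\ge\tilde k_2$ and $\tilde r_1\ge\tilde r_2$. Both differences are at most $C\delta$, and $V_1\le V_2$. A stopping time $\tau$ with nonnegative payoff in problem 2 satisfies $\mathbb E\int_0^\tau D^{(2)}_sds\le1/\inf\tilde k$. Using it in problem 1 loses at most
$$C\delta\,\mathbb E\Big[\int_0^\tau D^{(2)}_sds+\tau D^{(2)}_\tau\mathbf 1_{\{\tau<\infty\}}\Big]\le2C\delta\,\mathbb E\int_0^\tau D^{(2)}_sds\le C'\delta .$$
So $V$ is Lipschitz in $t$. ∎

**Proof of Proposition 3.** A later start leaves fewer stopping times, so $V$ is nonincreasing in $t$. Since $\Gamma=0$, the function $w=-V_t\ge0$ solves $\mathcal Lw=0$ in $\mathcal C$.

Suppose $w(t,x)=0$ at a point of $\mathcal C$. By the strong minimum principle, $w(s,x)=0$ for $s\ge t$ as long as $(s,x)$ remains in $\mathcal C$. Then $u(\cdot,x)$ is a positive constant on $[t,T)$, which contradicts $u(T,x)=0$. So $V_t<0$ in $\mathcal C$, and Theorem 1 applies by Lemma 3. ∎

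## B Appendix: Control and Stopping

**Proof of Theorem 3′.** Take $z\in\mathcal C_1\cap B'$ and $y\in B'$. For a control $A$, run $Z$ from $z$ and $Z'$ from $y$ with the same control and the same Brownian motion. Let $\theta^A$ be the first time at which either process has moved by $\rho$.

Subtract $g$ from the dynamic programming principle of problem 1, using Itô's formula. This yields a pair $(A,\tau)$ such that, with $\theta=\tau\wedge\theta^A$ and $F=\{\tau\ge\theta^A\}$,
$$\tfrac12u_1(z)\le\mathbb E\Big[D_\theta u_1(Z_\theta)\mathbf 1_F+\int_0^\theta D_sH_1(A_s,Z_s)\,ds\Big].$$
Here $m=\mathbb E\theta>0$, since otherwise the right side would vanish. Using the same pair in problem 2 from $y$ gives
$$u_2(y)\ge\mathbb E\Big[D'_\theta u_2(Z'_\theta)\mathbf 1_F+\int_0^\theta D'_sH_2(A_s,Z'_s)\,ds\Big].$$

Since $H_2\ge H_1$, these are inequalities (1) and (2), with $u_1(z)/2$ in place of $u(z)$. On $F$ one of the processes has moved by $\rho$, so (3) holds. The other estimates in the proof of Lemma 2 are uniform in the control, once $\kappa$ is a modulus for $H_1$ at every value of the control. Parts (i) and (ii) of that lemma therefore hold with $u_1(z)/2$ in place of $u(z)$. As $u_2\ge u_1$ everywhere, the proof of Theorem 3 applies unchanged.

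If $H_2-H_1\ge\varepsilon$ near $B$ for every value of the control, the second inequality also supplies the term $c\varepsilon m$ in (2). This gives the separation estimate of Corollary 1, from which Corollary 2 follows as before. ∎
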